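\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{conventions}{Conventions}

\newcommand\N{\mathbf{N}}
\newcommand\id{\mathrm{id}}
\newcommand\ul[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Strict polynomial functors, matrices and multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ekedahl and Salomonsson that strict
polynomial functors are equivalent to Hecke-Mackey functors on finite multisets.
It consists of comparing coefficients in three identities between matrices. It
works over any commutative ring and gives a formula for the inverse equivalence.
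\end{abstract}

In characteristic zero a strict polynomial functor amounts to a representation
of the groupoid of finite sets (cf.\ \cite[Ch.~I, App.~A]{Mac}). Ekedahl and
Salomonsson \cite[\S3]{ES} found the form that this statement takes over a
commutative Noetherian ring. Sets become multisets, bijections become
\emph{multijections}, and a multijection $f$ acts in both directions, by maps
$f_*$ and $f^*$ subject to a Mackey formula and to $f_*f^*=\deg f$. They call
such data \emph{Hecke-Mackey functors}. Their theorem says that
$F\mapsto\{\Hom(\Gamma^\alpha,F)\}$, with $\Gamma^\alpha$ the divided power
functor of a multiset $\alpha$, is an equivalence from strict polynomial
functors to Hecke-Mackey functors. We shall prove it directly
(Theorem~\ref{main}), and without the Noetherian hypothesis.

Every matrix is the product of a map that copies coordinates, a diagonal matrix
and a map that adds coordinates. Three evident relations suffice for multiplying
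such products. A strict polynomial functor turns the diagonal matrices into a
grading by multisets, so the relations can be read one weight at a time. The
first then says that the components of the operators are indexed by
multijections. The second is the Mackey formula. The third, by the multinomial
theorem, is $f_*f^*=\deg f$. Each of these readings is reversible, and this
gives the equivalence.

The proof in \cite{ES} splits a functor by degree, linearises it using Roby's
theory \cite{Roby}, and shows that the functors form an abelian category with
the $\Gamma^\alpha$ as projective generators. It then matches the modules
$\Hom(\Gamma^\beta,\Gamma^\alpha)$ with a category constructed to classify
Hecke-Mackey functors, and applies Morita theory. A proof can also be assembled
from standard theorems: homogeneous functors are modules over Schur algebras
(cf.\ \cite{FS,Krause}), Schur algebras are endomorphism algebras of sums of
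Young permutation modules (cf.\ \cite{Green}), and Yoshida's theorem
\cite{Yoshida}, adapted to Young subgroups, converts additive functors on those
modules into cohomological Mackey functors. One must then still translate Young
subgroups into multisets. (We recall a treatment by cohomological Mackey
functors in \cite{Cesaro}, but have not been able to consult it.) Both routes
compute a linear category in two ways and compare the answers. Ours has no such
category to compute. It needs no linearisation, generators, Morita theory or
double cosets, and it quotes no result from the literature. Symmetric groups
enter only at the end, because they occur in the definition of $\Gamma^\alpha$.

Several of the ideas are borrowed. The closest model is the work of Baues,
Dreckmann, Franjou and Pirashvili \cite{BDFP}, extended in \cite{HPV}, on
ordinary functors of free commutative monoids. There matrices over $\N$ are
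viewed as spans of finite sets, functors on spans are viewed as Mackey functors
(cf.\ \cite{Lindner}), and one then passes to cross-effects.
Proposition~\ref{matrices} rests on a variant of the known presentation of
matrices by copying, scaling and adding (cf.\ \cite{WW}). Xantcha \cite{X} uses
spans labelled by scalars to describe ordinary module functors, and defines
composition in his linear category of multisets by comparing coefficients of
generic matrices. The weight decomposition is classical, as is the fact that
$\Gamma^\alpha$ represents a weight space (cf.\ \cite[Cor.~2.12]{FS}). The
formulas by which we define $f_*$ and $f^*$ on weight spaces are derived in
\cite[\S3]{ES} after the theorem. What we add is the observation that the
relations between matrices are, coefficient by coefficient, the Hecke-Mackey
axioms.

\begin{conventions}
We fix a commutative ring $R$. The letter $S$ denotes a commutative $R$-algebra
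and $I,J,K,E$ denote finite sets. We put $P_S:=S\otimes_RP$ and give a linear
map and its scalar extensions the same name. The standard basis of $S^I$ is
$(e_i)$. A vector or matrix is \emph{generic} if its entries are independent
polynomial variables.
\end{conventions}

\section{Preliminaries}

\subsection{Multisets}

A (finite) \emph{multiset} $\alpha$ is a finite set $\ul\alpha$, its
\emph{support}, with a positive integer $\alpha_i$ attached to each
$i\in\ul\alpha$. We put $\alpha_i:=0$ for all other $i$, so that $\N^I$ is the
set of multisets whose support is contained in $I$. For a map $u\colon I\to J$
and a vector $t$ in $\N^I$ or $S^I$ we define the vector $ut$ by
\[
(ut)_j:=\sum_{u(i)=j}t_i .
\]
A \emph{multijection} $f\colon\alpha\to\beta$ is a map
$f\colon\ul\alpha\to\ul\beta$ with $f\alpha=\beta$. Its \emph{degree} is the
integer $\deg f:=\prod_j\beta_j!\big/\prod_i\alpha_i!$.

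For every $\alpha\in\N^I$ a map $u\colon I\to J$ restricts to a multijection
$u_\alpha\colon\alpha\to u\alpha$. Given $\beta\in\N^J$, only finitely many
$\alpha$ have $u\alpha=\beta$. Writing $t^\alpha:=\prod_it_i^{\alpha_i}$ we
have, for $s\in S^J$ and $t\in S^I$,
\begin{equation}\label{monomials}
(s\circ u)^\alpha=s^{u\alpha},\qquad
(ut)^\beta=\sum_{u\alpha=\beta}\deg(u_\alpha)\,t^\alpha .
\end{equation}
The second formula is the multinomial theorem applied to each fibre of $u$.

\subsection{Hecke-Mackey functors}

Let $f\colon\alpha\to\epsilon$ and $g\colon\beta\to\epsilon$ be multijections
and let $p,q$ be the projections of the set
$E=\ul\alpha\times_{\ul\epsilon}\ul\beta$. The $\delta\in\N^E$ with
$p\delta=\alpha$ and $q\delta=\beta$ make up the \emph{weak fibre product} of
$f$ and $g$. Indeed, a pair of multijections $a\colon\eta\to\alpha$,
$b\colon\eta\to\beta$ with $fa=gb$ factors through exactly one of them, namely
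$\delta=(a,b)\eta$, and in exactly one way. The definition of \cite{ES}
therefore reads as follows.

\begin{definition}
A \emph{bivariant functor} $M$ on multisets consists of $R$-modules $M_\alpha$
and, for each multijection $f\colon\alpha\to\beta$, linear maps
$f_*\colon M_\alpha\to M_\beta$ and $f^*\colon M_\beta\to M_\alpha$, such that
$f\mapsto f_*$ is a covariant and $f\mapsto f^*$ a contravariant functor. It is
a \emph{Hecke-Mackey functor} if
\begin{itemize}
\item[(M)] $g^*f_*=\sum_\delta(q_\delta)_*p_\delta^*$ for all $f,g$ with a
common target, the sum being taken over their weak fibre product, and
\item[(H)] $f_*f^*=\deg f$ for all $f$.
\end{itemize}
Morphisms are families of linear maps commuting with all $f_*$ and $f^*$.
\end{definition}

\begin{remark}
By (H) we have $f^*=f_*^{-1}$ for an isomorphism $f$, so (M) does not depend on
our choice of model for the weak fibre product. When the operators are written
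on the right, as in \cite[\S3]{ES}, our $f_*m$ and $f^*m$ become $mf^*$ and
$mf_*$.
\end{remark}

\section{Polynomial functors}

We use the definition of \cite{ES}, which bounds neither the degree of a functor
nor the size of its values.

\begin{definition}
A \emph{strict polynomial functor} $F$ assigns an $R$-module $F(P)$ to each
finitely generated projective $R$-module $P$, and an $S$-linear map
$F(x)\colon F(P)_S\to F(Q)_S$ to each $S$ and each $S$-linear
$x\colon P_S\to Q_S$. The assignment $x\mapsto F(x)$ must respect identities,
composition and extension of scalars along algebra maps $S\to S'$. A morphism
$\theta\colon F\to G$ is a family of $R$-linear maps $F(P)\to G(P)$ with
$\theta F(x)=G(x)\theta$ for all $S$ and $x$.
\end{definition}

We get an equivalent category by allowing only the modules $P=R^I$. To see this,
choose for each $P$ maps $a_P\colon P\to R^I$ and $b_P\colon R^I\to P$ with
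$b_Pa_P=\id$, taking identities when $P=R^I$. A functor given on the $R^I$
extends by letting $F(P)$ be the image of the idempotent $F(a_Pb_P)$ and letting
$x$ act by $F(a_Qxb_P)$; this makes sense because images of idempotents commute
with scalar extension. A morphism $\theta\colon F\to G$ given on the $R^I$ has
the unique extension $G(b_P)\theta F(a_P)$. From now on we work with the $R^I$
only, and we identify a linear map $x\colon S^I\to S^J$ with its matrix
$x\in S^{J\times I}$.

A map $u\colon I\to J$ and a vector $t\in S^I$ give matrices $u_*$, $u^*$ and
$[t]$, which respectively add, copy and scale coordinates:
\[
u_*e_i:=e_{u(i)},\qquad u^*e_j:=\sum_{u(i)=j}e_i,\qquad [t]e_i:=t_ie_i .
\]
The first is covariant and the second contravariant in $u$. Evaluating on basis
vectors we find the relations
\begin{itemize}
\item[(W1)] $[s]u_*=u_*[s\circ u]$ and $u^*[s]=[s\circ u]u^*$, for
$u\colon I\to J$ and $s\in S^J$;
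\item[(W2)] $v^*u_*=q_*p^*$, for $u\colon I\to K$ and $v\colon J\to K$, where
$p,q$ are the projections of $I\times_KJ$ to $I$ and $J$;
\item[(W3)] $u_*[t]u^*=[ut]$, for $u\colon I\to J$ and $t\in S^I$.
\end{itemize}

\begin{definition}
A \emph{weight system} $V$ consists of graded $R$-modules
$V(I)=\bigoplus_{\alpha\in\N^I}V(I)_\alpha$ and linear maps
$u_*\colon V(I)\to V(J)$ and $u^*\colon V(J)\to V(I)$, covariantly resp.\
contravariantly functorial in $u\colon I\to J$, such that (W1)--(W3) hold for
all $S$. Here $[t]$ is the operator on $V(I)_S$ that multiplies the summand of
\emph{weight} $\alpha$ by $t^\alpha$. Morphisms are families of graded linear
maps commuting with all $u_*$ and $u^*$.
\end{definition}

\begin{proposition}\label{matrices}
Putting $V(I):=F(R^I)$, and letting $u_*$, $u^*$ and $[t]$ act through $F$,
identifies the category of strict polynomial functors with that of weight
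systems.
\end{proposition}

\begin{proof}
Let $F$ be given. For generic $t$ and $m\in F(R^I)$ write
$F([t])m=\sum_\alpha t^\alpha\pi_\alpha(m)$, a finite sum. The identities
$F([s])F([t])=F([st])$ and $F([1])=\id$ say that the $\pi_\alpha$ are orthogonal
idempotents with $\sum_\alpha\pi_\alpha(m)=m$. Hence $F(R^I)$ has a unique
grading for which $F([t])=[t]$ for generic $t$, and so by specialisation for all
$t$. Applying $F$ to (W1)--(W3) shows that we have a weight system.

Conversely, let $V$ be a weight system. A matrix $x\in S^{J\times I}$ factors as
$x=q_*[x]p^*$, where $p$ and $q$ project $J\times I$ to $I$ and $J$. We are thus
forced to put
\begin{equation}\label{formula}
F(x):=q_*[x]p^*\colon V(I)_S\to V(J)_S ,
\end{equation}
and this respects extension of scalars. We make two computations. They use only
(W1)--(W3), functoriality and $[s][t]=[st]$, so they are valid both for matrices
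and for operators on $V$.

First, let $I\xleftarrow{a}E\xrightarrow{b}J$ be maps, let $t\in S^E$ and put
$w:=(b,a)\colon E\to J\times I$. By (W3),
\[
b_*[t]a^*=q_*w_*[t]w^*p^*=q_*[wt]p^* .
\]
Thus $F$ takes the matrix $b_*[t]a^*$ to the operator $b_*[t]a^*$. In particular
it takes $\id$, $u_*$, $u^*$ and $[t]$ to the operators with the same names.

Second, let also $J\xleftarrow{c}E'\xrightarrow{d}K$ and $s\in S^{E'}$ be given,
and let $p',q'$ be the projections of $E\times_JE'$. By (W2) and (W1),
\[
d_*[s]c^*\cdot b_*[t]a^*=d_*[s]\,q'_*p'^*\,[t]a^*
=(dq')_*\,[(s\circ q')(t\circ p')]\,(ap')^* .
\]
The first computation applies to both factors on the left and to the right hand
side. As every matrix has the form $b_*[t]a^*$, it follows that $F$ respects
composition. So $V$ comes from exactly one $F$.

Finally, by \eqref{formula} a family of linear maps commutes with all $F(x)$
precisely when it commutes with all $u_*$, $u^*$ and $[t]$, and to commute with
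the generic $[t]$ is to be graded.
\end{proof}

\section{Weight spaces}

We now read the three relations one weight at a time. Let $V$ be a weight system
and $u\colon I\to J$ a map. By the first formula of \eqref{monomials}, with $s$
generic, (W1) says precisely that the only components of $u_*$ and $u^*$ that
can be non-zero are
\begin{equation}\label{components}
u_*\colon V(I)_\alpha\to V(J)_{u\alpha}\quad\text{and}\quad
u^*\colon V(J)_{u\alpha}\to V(I)_\alpha,\qquad\alpha\in\N^I .
\end{equation}
Consequently the \emph{weight spaces} $V_\alpha:=V(\ul\alpha)_\alpha$ form a
bivariant functor on multisets, a multijection $f\colon\alpha\to\beta$ acting by
the components \eqref{components} for $u=f$.

\begin{proposition}\label{weights}
The functor $V\mapsto\{V_\alpha\}$ is an equivalence from weight systems to
Hecke-Mackey functors.
\end{proposition}

\begin{proof}
For any bivariant functor $M$ on multisets put
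\[
\widetilde M(I):=\bigoplus_{\alpha\in\N^I}M_\alpha ,
\]
and let $u_*$ and $u^*$ have $(u_\alpha)_*$ and $u_\alpha^*$ as their components
\eqref{components}, all other components being zero. Then (W1) holds, and $u_*$
and $u^*$ are functorial because $(vu)_\alpha=v_{u\alpha}u_\alpha$.

\emph{Relation \textup{(W2)} for $\widetilde M$ is equivalent to \textup{(M)}
for $M$.} Consider the components $M_\alpha\to M_\beta$ of $v^*u_*$ and
$q_*p^*$. Both vanish unless $u\alpha=v\beta$, and in that case they are
\[
v_\beta^*(u_\alpha)_*\qquad\text{and}\qquad
\sum_{p\delta=\alpha,\;q\delta=\beta}(q_\delta)_*p_\delta^* .
\]
The $\delta\in\N^{I\times_KJ}$ in this sum have support in
$\ul\alpha\times\ul\beta$, so they form the weak fibre product of $u_\alpha$ and
$v_\beta$. Equality of the components is therefore (M) for this pair, and every
pair of multijections with a common target occurs in this way.

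\emph{Relation \textup{(W3)} for $\widetilde M$ is equivalent to \textup{(H)}
for $M$.} Both $u_*[t]u^*$ and $[ut]$ preserve the summand of weight $\beta$. By
\eqref{monomials} they act on it as
\[
\sum_{u\alpha=\beta}t^\alpha\,(u_\alpha)_*u_\alpha^*\qquad\text{and}\qquad
\sum_{u\alpha=\beta}t^\alpha\deg(u_\alpha).
\]
So (H) implies (W3), and taking $t$ generic gives the converse.

Thus a Hecke-Mackey functor $M$ gives a weight system $\widetilde M$, whose
bivariant functor of weight spaces is $M$ by construction. It remains to start
with a weight system $V$, put $M:=\{V_\alpha\}$, and find a natural isomorphism
$\widetilde M\cong V$. By the two equivalences above this will also show that
$M$ satisfies (M) and (H).

For $\alpha\in\N^I$ let $\iota\colon\ul\alpha\to I$ be the inclusion and $\chi$
the characteristic function of $\ul\alpha$. The identities $\iota^*\iota_*=\id$
and $\iota_*\iota^*=[\chi]$ hold for matrices, and hence in $V$ by
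Proposition~\ref{matrices}. As $\chi^\alpha=1$, the maps $\iota_*$ and $\iota^*$
restrict to inverse isomorphisms between $V_\alpha$ and $V(I)_\alpha$. Summing
over $\alpha$ gives $\widetilde M(I)\cong V(I)$, naturally in $V$. For
$u\colon I\to J$ let $\kappa\colon\ul{u\alpha}\to J$ be the inclusion. Then
$u\iota=\kappa u_\alpha$, so $u_*\iota_*=\kappa_*(u_\alpha)_*$ and
$\iota^*u^*=u_\alpha^*\kappa^*$. Hence our isomorphisms identify the components
\eqref{components} of $V$ with those of $\widetilde M$.
\end{proof}

\begin{example}
Let $u$ map two points to one. Then (W3) is the factorisation of the $1\times1$
matrix $t_1+t_2$ through the diagonal matrix with entries $t_1,t_2$. On the part
of $F(R)$ of weight $n$ it acts as $(t_1+t_2)^n$, and the coefficient of
$t_1^kt_2^{n-k}$ gives $f_*f^*=\binom nk$ for $f\colon(k,n-k)\to(n)$.
\end{example}

The two propositions already prove that strict polynomial functors and
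Hecke-Mackey functors are equivalent. We check that the equivalence is the one
named in \cite{ES}, whose definition we now recall.

Let $\alpha$ be a multiset and $n:=\sum_i\alpha_i$. A \emph{word} in $I$ is a
map $\phi\colon\{1,\dots,n\}\to I$. Its \emph{content} is the multiset
$i\mapsto|\phi^{-1}(i)|$, which is also the weight of
$e_\phi:=e_{\phi(1)}\otimes\dots\otimes e_{\phi(n)}$. Let $\Sigma^\alpha$ be the
set of words in $\ul\alpha$ of content $\alpha$. Then $\Gamma^\alpha(P)$ is the
module of functions $z\colon\Sigma^\alpha\to P^{\otimes n}$ that are equivariant
for the symmetric group $\Sigma_n$. A multijection $f\colon\alpha\to\beta$ gives
maps $\Delta_f\colon\Gamma^\beta\to\Gamma^\alpha$ and
$\nabla_f\colon\Gamma^\alpha\to\Gamma^\beta$ by
\[
(\Delta_fz)(\phi):=z(f\circ\phi),\qquad
(\nabla_fz)(\psi):=\sum_{\phi\in\Sigma^\alpha,\;f\circ\phi=\psi}z(\phi),
\]
and it acts on the modules $\Hom(\Gamma^\alpha,F)$ by
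$f_*\theta:=\theta\Delta_f$ and $f^*\theta:=\theta\nabla_f$.

To give $z\in\Gamma^\alpha(R^J)$ is to give the coefficient of $e_\psi$ in
$z(\phi)$ as a $\Sigma_n$-invariant function of the word $(\psi,\phi)$ in
$J\times\ul\alpha$, that is, as a function of its content $\delta$. So
$\Gamma^\alpha(R^J)$ has a basis of characteristic functions $\xi_\delta$,
indexed by the $\delta\in\N^{J\times\ul\alpha}$ with $p\delta=\alpha$. The same
holds over every $S$. Hence $\Gamma^\alpha$ commutes with scalar extension, on
free modules and so on their direct summands, and it is a strict polynomial
functor with $y$ acting through $y^{\otimes n}$. For
$x\colon S^{\ul\alpha}\to S^J$ let $\gamma_\alpha(x)$ be the function
$\phi\mapsto x^{\otimes n}e_\phi$. Then
\begin{equation}\label{gamma}
\gamma_\alpha(x)=\sum_{p\delta=\alpha}x^\delta\xi_\delta,\qquad
\Gamma^\alpha(y)\gamma_\alpha(x)=\gamma_\alpha(yx).
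\end{equation}

\begin{theorem}[Ekedahl--Salomonsson]\label{main}
Over any commutative ring $R$, the assignment
$F\mapsto\{\Hom(\Gamma^\alpha,F)\}$ is an equivalence between strict polynomial
functors and Hecke-Mackey functors on multisets with values in $R$-modules. A
quasi-inverse takes $M$ to the functor given by
\[
F(R^I)=\bigoplus_{\alpha\in\N^I}M_\alpha,\qquad
F(x)=\sum_{\delta\in\N^{J\times I}}x^\delta\,(q_\delta)_*p_\delta^*
\quad\text{for }x\in S^{J\times I},
\]
where $p,q$ project $J\times I$ to $I,J$ and the term indexed by $\delta$ maps
the summand of weight $p\delta$ to that of weight $q\delta$.
\end{theorem}

\begin{proof}
Let $V$ be the weight system of $F$. By Propositions~\ref{matrices}
and~\ref{weights}, $F\mapsto\{V_\alpha\}$ is an equivalence, and the stated
quasi-inverse is \eqref{formula} for $\widetilde M$. So it suffices to show that
the natural map $\theta\mapsto\theta\gamma_\alpha(\id)$ is an isomorphism
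$\Hom(\Gamma^\alpha,F)\to V_\alpha$ that commutes with $f_*$ and $f^*$.

This is Yoneda's argument. The element $m:=\theta\gamma_\alpha(\id)$ has weight
$\alpha$ because $\gamma_\alpha(\id)$ does, and
\begin{equation}\label{yoneda}
\theta\gamma_\alpha(x)=F(x)m\qquad\text{for all }x .
\end{equation}
Conversely, let $m\in V_\alpha$. By \eqref{formula} and \eqref{components} we
have $F(x)m=\sum_{p\delta=\alpha}x^\delta m_\delta$ with
$m_\delta:=q_*\pi_\delta p^*m$. Comparison with \eqref{gamma} shows that exactly
one family of linear maps $\theta$ satisfies \eqref{yoneda}, namely
$\xi_\delta\mapsto m_\delta$. This family is a morphism: for a matrix $y$ over
$S$, both $F(y)\theta$ and $\theta\Gamma^\alpha(y)$ take $\gamma_\alpha(x)$ to
$F(yx)m$, and with $x$ generic over $S$ this shows that they agree on each
$\xi_\delta$. Our map is therefore bijective.

Finally, for $f\colon\alpha\to\beta$ the definitions give
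\[
\Delta_f\gamma_\beta(\id)=\gamma_\alpha(f_*),\qquad
\nabla_f\gamma_\alpha(\id)=\pi_\alpha\gamma_\beta(f^*),
\]
where $f_*$ and $f^*$ are the matrices of $f\colon\ul\alpha\to\ul\beta$. Indeed,
both sides of the first identity send $\phi$ to $e_{f\circ\phi}$, and both sides
of the second send $\psi$ to the sum of the $e_\phi$ with $\phi$ of content
$\alpha$ and $f\circ\phi=\psi$. By \eqref{yoneda}, composition with $\Delta_f$
and $\nabla_f$ thus corresponds to $F(f_*)$ and $\pi_\alpha F(f^*)$. These are
the operators $f_*$ and $f^*$ on the weight spaces.
\end{proof}

\end{document}
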